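# Conditioned Hierarchies of Optimal Depth for Continuously Monitored Multimode Cavities at Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic obstacle to tracking atoms through the output of a strongly coupled cavity is the number of field states that must be kept. If $F$ is the collective coupling in units of the cavity decay rate, a fixed basis can require of order $F^2$ states per mode. The conditioned hierarchy of Link *et al.* describes the monitored atoms exactly, but its truncation comes without an error bound. Here we construct a conditioned hierarchy that moves with a linear filter of the measured current. It is completely positive at every depth, and we bound its error along the whole trajectory for arbitrary atoms, detection efficiency and feedback. Up to a logarithm, heterodyne detection needs depth $F^{2/3}$, or $F^{1/3}$ for Dicke-type coupling. Homodyne detection needs $F^{1/3}$, $F^{4/5}$, $F$ or $F^{4/3}$, depending on the coupling, the detuning and the local-oscillator phase. We prove that no record-dependent choice of cavity basis improves any of these worst-case exponents. They also fix the largest mean atom–cavity entanglement on a trajectory.

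## I. Introduction

The light leaving a cavity tells an observer what the atoms inside are doing, and it can be used to steer them [1]. At strong coupling the field cannot be eliminated, and the conditioned atomic dynamics is non-Markovian. Link *et al.* [2] gave an exact description of this regime, a conditioned hierarchy of equations of motion (cHEOM) for any number of modes, with feedback. In practice the hierarchy is cut at a finite depth, and convergence is checked numerically. This leaves open how accurate a truncation is and how deep it has to be.

The cHEOM has since been extended to imperfect detectors and to sensing, with the same cutoff [3]. For unmonitored systems, hierarchies have been identified with pseudomode models [4], and convergence results are available [5,6]. Truncations in a fixed Fock basis have also been analysed rigorously [7–9], but such a basis must hold all the photons. Displaced and squeezed bases that follow the trajectory avoid this problem [10,11]. Related shifts underlie recent simulations of large Dicke models [12,13]. To our knowledge, no a priori bound on the depth of these moving-basis methods at strong coupling is known, nor any limit to what they can achieve.

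In this work we supply both, for the multimode model of Ref. [2]. We construct a completely positive conditioned hierarchy whose error decreases exponentially with depth and grows at most linearly in time. Apart from the norms of the coupling operators, the bound is independent of the atoms and of the feedback law. We then determine the optimal strong-coupling exponent of the depth for heterodyne detection and for every homodyne setting.

The mechanism is simple. Two atomic states push the field apart at a rate $F$. A detector that sees the displacement distinguishes them once $\kappa F^2t^3\sim1$, where $\kappa$ is the decay rate, as in longitudinal qubit readout [14]. The separation has then reached only $(F/\kappa)^{1/3}$, instead of $F/\kappa$. To exploit this we centre the basis on a linear observer [15] of the current. The widths we obtain are the classical rates for tracking a smooth signal in white noise [16], and the role of unstable zeros is familiar from observers with unknown inputs [17]. Our contribution is to prove that these widths control a quantum filter in which the force is a noncommuting operator subject to backaction, and that they are optimal.

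Section II defines the model, and Sec. III introduces the hierarchy. Section IV derives the error bound. In Sec. V we find the optimal depth, and in Sec. VI we treat feedback. Section VII concludes. The work is entirely analytical.

## II. Monitored Atom–Cavity Dynamics

We consider atoms with a finite-dimensional Hilbert space and $M$ modes, initially in the vacuum, with

$$
H=H_A+\sum_{j=1}^M\Big[\Delta_j a_j^\dagger a_j+g_j\big(L_j^\dagger a_j+L_ja_j^\dagger\big)\Big].\tag{1}
$$

We drop the index $j$ when discussing one mode. Its amplitude decays at rate $\kappa>0$ into channels $c_\nu=\sqrt{2\kappa\eta_\nu}\,\mathrm e^{-i\theta_\nu}a$, with $\sum_\nu\eta_\nu=1$. Each channel is homodyned, but only some of the currents are recorded.

Homodyne detection with efficiency $\eta>0$ has one recorded channel, $(\eta_\nu,\theta_\nu)=(\eta,\theta)$. Heterodyne detection has two, $(\eta/2,0)$ and $(\eta/2,\pi/2)$. Further channels may act on the atoms alone, for instance to describe spontaneous emission.

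All atomic operators may be arbitrary bounded functions of time and of the past record, and $\|L\|$ denotes the supremum of the norm. A mixed initial atomic state is purified with an idle reference.

We use the linear stochastic Schrödinger equation [1,18]

$$
d\psi=G\psi\,dt+\sum_\nu c_\nu\psi\,dY_\nu,\qquad G=-iH-\tfrac12\sum_\nu c_\nu^\dagger c_\nu .\tag{2}
$$

Under a reference measure with mean $E_0$, the $Y_\nu$ are independent Wiener processes. The physical measure, with mean $E$, has density $\|\psi\|^2$. Averaging $|\psi\rangle\langle\psi|$ over the unrecorded currents and normalizing gives the conditioned state $\rho_{AC}$, with marginals $\rho_A$ and $\rho_C$. The auxiliary matrices of Ref. [2] are proportional to the moments $\mathrm{tr}_C[a^n\rho_{AC}a^{\dagger m}]$. Appendix B justifies the manipulations with unbounded operators below.

It is convenient to work in phase space. Let $a=(x+ip)/\sqrt2$ and $r=(x,p)^T$. Define $\Phi(u)=u_xp-u_px$, so that $i[\Phi(u),r]=u$. The interaction equals $\Phi(f)$, where the Hermitian atomic operators $f_x,f_p$ are defined by $f_x+if_p=-i\sqrt2\,gL$. The mean field obeys $\dot r=Ar+f$, with

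$$
A=\begin{pmatrix}-\kappa&\Delta\\-\Delta&-\kappa\end{pmatrix}.
$$

The recorded signals are $c_\nu+c_\nu^\dagger=(Cr)_\nu$. The matrix $C$ has rows $2\sqrt{\kappa\eta_\nu}\,v_{\theta_\nu}^T$, where $v_\theta=(\cos\theta,\sin\theta)^T$.

The only property of the atoms that we use is

$$
\|\lambda\cdot f\|\le F|\lambda|_*\quad(\lambda\in\mathbb R^2),\qquad F=\sqrt2\,g\|L\| .\tag{3}
$$

Here $|\lambda|_*=|\lambda|$ for general $L$. For Hermitian $L$, as in the Dicke model, $f_x=0$ and we take $|\lambda|_*=|\lambda_p|$.

## III. Co-moving Conditioned Hierarchy

For each mode we pass the recorded currents through a linear observer,

$$
d\mu=A\mu\,dt+K\,dI,\qquad dI=dY-C\mu\,dt,\qquad\mu(0)=0.\tag{4}
$$

The gain $K$ is a constant real matrix, with columns $K_\nu\in\mathbb R^2$, such that $B=A-KC$ is stable. For unrecorded and atomic channels we set $K_\nu=0$. The observer does not involve the atomic state.

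We now displace each mode by $-\mu$. Appendix A shows that the displaced state $\tilde\psi$ again obeys Eq. (2), with Wiener processes $I_\nu$ in place of $Y_\nu$ and with

$$
\begin{aligned}
\tilde c_\nu&=c_\nu+i\Phi(K_\nu),\\
\tilde H&=H+\sum_jg_j\big(L_j^\dagger\alpha_j+L_j\alpha_j^*\big)-\tfrac12\sum_\nu\big[\Phi(K_\nu)c_\nu+c_\nu^\dagger\Phi(K_\nu)\big].
\end{aligned}\tag{5}
$$

Here $\alpha=(\mu_x+i\mu_p)/\sqrt2$. The large amplitude $\alpha$ appears only in a term that acts on the atoms. We write $\tilde E_0$ for the reference mean in this frame.

Next we choose for each mode a real $2\times2$ matrix $R$ with $\det R=1$. Let $\hat n$ be the number operator of the squeezed quadratures $Rr$, and let $|\mathbf n\rangle$ be the corresponding Fock states. Let $P$ project onto $n_j\le k_j$ for all $j$, and put $Q=1-P$. The retained cavity space has dimension $D=\prod_j(k_j+1)$.

We truncate the Hamiltonian and the channels, and then build the drift from them:

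$$
\begin{gathered}
H^P=P\tilde HP,\qquad c^P_\nu=P\tilde c_\nu P,\qquad G^P=-iH^P-\tfrac12\sum_\nu c_\nu^{P\dagger}c_\nu^P,\\
d\phi=G^P\phi\,dt+\sum_\nu c^P_\nu\phi\,dI_\nu,\qquad \phi(0)=P\psi(0)/\|P\psi(0)\| .
\end{gathered}\tag{6}
$$

Averaging $\langle\mathbf n|\phi\rangle\langle\phi|\mathbf m\rangle$ over the unrecorded noises defines atomic matrices $\rho^{(\mathbf n,\mathbf m)}$. With $G_{\mathbf{nl}}=\langle\mathbf n|G^P|\mathbf l\rangle$ and $c^\nu_{\mathbf{nl}}=\langle\mathbf n|c_\nu^P|\mathbf l\rangle$, they obey the co-moving hierarchy

$$
\begin{aligned}
d\rho^{(\mathbf n,\mathbf m)}={}&\sum_{\mathbf l}\Big(G_{\mathbf{nl}}\rho^{(\mathbf l,\mathbf m)}+\rho^{(\mathbf n,\mathbf l)}G_{\mathbf{ml}}^\dagger\Big)dt+\sum_{\nu,\mathbf l,\mathbf l'}c^\nu_{\mathbf{nl}}\,\rho^{(\mathbf l,\mathbf l')}c^{\nu\dagger}_{\mathbf{ml}'}\,dt\\
&+\sum_{\nu\ \mathrm{recorded}}\ \sum_{\mathbf l}\Big(c^\nu_{\mathbf{nl}}\rho^{(\mathbf l,\mathbf m)}+\rho^{(\mathbf n,\mathbf l)}c^{\nu\dagger}_{\mathbf{ml}}\Big)dI_\nu .
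\end{aligned}\tag{7}
$$

The approximate atomic state $\rho_A^P$ is $\sum_{\mathbf n}\rho^{(\mathbf n,\mathbf n)}$ divided by its trace.

Each term changes an index by at most two. Since Eq. (6) has the form of Eq. (2), the evolution is completely positive and $\|\phi\|^2$ is a probability density at every depth. The propagator of this finite linear equation is invertible, so the trace never vanishes. If all channels are recorded, one may propagate the $D$ vectors $\langle\mathbf n|\phi\rangle$ instead of $D^2$ matrices.

## IV. Accuracy of the Hierarchy

### A. Localization around the observer

We first show that the exact field stays close to $\mu$, whatever the atoms do. For one mode consider the normally ordered exponential

$$
X_\lambda=\mathrm e^{\lambda\cdot r-|\lambda|^2/4},\qquad m(\lambda,t)=\langle\psi_t|X_\lambda|\psi_t\rangle .
$$

The operator $X_\lambda$ is positive, and it commutes with the atoms and the other modes. Detuning and loss act on normally ordered products as the classical flow $\dot r=Ar$. Moreover, $i[\Phi(f),X_\lambda]=(\lambda\cdot f)X_\lambda$. The drift of $m$ is therefore

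$$
\lambda\cdot A\nabla_\lambda m+\langle\psi|(\lambda\cdot f)X_\lambda|\psi\rangle .
$$

For a recorded channel of this mode, the coefficient of $dY_\nu$ is $\langle\psi|c_\nu^\dagger X_\lambda+X_\lambda c_\nu|\psi\rangle=(C\nabla_\lambda m)_\nu$.

Fix $t$ and $\lambda$, let $\lambda_s=\mathrm e^{B^Ts}\lambda$, and define

$$
W_u=\mathrm e^{-\lambda_{t-u}\cdot\mu(u)}\,m(\lambda_{t-u},u),\qquad 0\le u\le t .
$$

Equation (4) gives $d(\lambda_{t-u}\cdot\mu)=\lambda_{t-u}\cdot K\,dY$. In Itô's formula for $W$, the drift terms containing $\nabla_\lambda m$ combine to

$$
\lambda_{t-u}\cdot(A-B-KC)\nabla_\lambda m=0 .
$$

By Eq. (3), the remaining drift is at most

$$
\big(F|\lambda_{t-u}|_*+\tfrac12|K^T\lambda_{t-u}|^2\big)W_u .
$$

Dividing $W_u$ by the exponential of the integrated rate gives a nonnegative local supermartingale that starts at 1. Its mean is at most 1. Hence, for all $t$,

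$$
E\big\langle\mathrm e^{\lambda\cdot(r-\mu)}\big\rangle\le\exp\Big[\tfrac14|\lambda|^2+\int_0^\infty\!\Big(F|\lambda_s|_*+\tfrac12|K^T\lambda_s|^2\Big)ds\Big].\tag{8}
$$

To convert this into a bound on $\hat n$, put $\lambda=R^T\xi$ and define a bias and a variance,

$$
\beta=\max_{|\xi|=1}F\!\int_0^\infty\!|\lambda_s|_*\,ds,\qquad
\sigma^2=\tfrac12+\max_{|\xi|=1}\Big[\tfrac12|\lambda|^2+\int_0^\infty\!|K^T\lambda_s|^2ds\Big].\tag{9}
$$

Let $\bar\rho$ be the mean co-moving state of the mode. Let $h\in\mathbb R^2$ be distributed according to its Husimi function for the quadratures $Rr$. This distribution adds a variance $1/2$ to each quadrature, so Eq. (8) implies

$$
\overline{\mathrm e^{\xi\cdot h}}\le\mathrm e^{\beta|\xi|+\sigma^2|\xi|^2/2}.
$$

Set $q=1/(4\sigma^2)<1$, replace $\xi$ by $\sqrt q\,\xi$, and average over a standard Gaussian $\xi$. The left side becomes

$$
\overline{\mathrm e^{q|h|^2/2}}=\mathrm{tr}\big[\bar\rho\,(1-q)^{-\hat n-1}\big]\ge\mathrm{tr}\big[\bar\rho\,\mathrm e^{q\hat n}\big].
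$$

On the right side we use $\sqrt q\,\beta|\xi|\le2q\beta^2+|\xi|^2/8$, and the fact that $\mathrm e^{|\xi|^2/4}$ has mean 2. We obtain

$$
\mathrm{tr}\Big[\bar\rho\,\exp\frac{\hat n-2\beta^2}{4\sigma^2}\Big]\le2 .\tag{10}
$$

Now choose $\ell>0$ and depths

$$
k_j\ge1+2\beta_j^2+4\sigma_j^2\ell .\tag{11}
$$

Let $Q_-$ project onto the states with $n_j\ge k_j-1$ for some $j$. Equation (10) and a union bound give, at all times,

$$
\tilde E_0\|Q_-\tilde\psi\|^2\le\delta^2:=2M\mathrm e^{-\ell}.\tag{12}
$$

### B. Error of the conditioned state

Both $\|\tilde\psi\|^2$ and $\|\phi\|^2$ are martingales. The drift of the overlap $\langle\phi|\tilde\psi\rangle$ is $\langle\phi|\Xi|\tilde\psi\rangle$, where

$$
\begin{aligned}
\Xi&=G^{P\dagger}+P\tilde G+\sum_\nu c_\nu^{P\dagger}\tilde c_\nu\\
&=-iP\tilde HQ+\tfrac12\sum_\nu P\tilde c_\nu^\dagger\big(P\tilde c_\nu Q-Q\tilde c_\nu\big).
\end{aligned}\tag{13}
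$$

Purely atomic terms commute with $P$ and drop out. These include $H_A$, the term containing $\alpha$, and the atomic channels.

Every remaining term contains $Q$, and the factors on either side of $Q$ change each $n_j$ by at most two. Thus $\Xi=Q_-\Xi Q_-$.

Let $H_1$ collect the terms of $\tilde H$ that contain cavity operators, and let $P_+$ project onto $n_j\le k_j+2$ for all $j$. Then

$$
\|\Xi\|\le\Lambda:=\sup\|PH_1\|+\sum_{\nu\ \mathrm{cavity}}\|P_+\tilde c_\nu P_+\|^2,
$$

where the supremum is over times and records. On the retained levels, the quadratures of mode $j$ have norm $O(\|R_j\|\sqrt{k_j+1})$. With an absolute constant, this gives

$$
\Lambda\le\mathrm{const}\sum_j(k_j+1)\|R_j\|^2\big(F_j+|\Delta_j|+\kappa_j+\mathrm{tr}\,K_jK_j^T\big).\tag{14}
$$

Let $y\le4$ be the supremum of $\tilde E_0\|\tilde\psi_\tau-\phi_\tau\|^2$ over stopping times $\tau\le T$. Initially,

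$$
\|\tilde\psi-\phi\|^2=2-2\|P\psi(0)\|\le2\delta^2 .
$$

The drift of $\|\tilde\psi-\phi\|^2$ is $-2\,\mathrm{Re}\langle\phi|\Xi|\tilde\psi\rangle$, which is at most

$$
2\Lambda\|Q_-\tilde\psi\|\big(\|Q_-\tilde\psi\|+\|\tilde\psi-\phi\|\big).
$$

Fatou's lemma, the Cauchy–Schwarz inequality and Eq. (12) now give

$$
y\le2\delta^2+2\Lambda T\delta(\delta+\sqrt y),\qquad\text{so}\qquad\sqrt y\le2\delta(1+\Lambda T).\tag{15}
$$

For a stopping time $\tau$ of the record, let $\varrho$ and $\varrho'$ be the averages of $|\tilde\psi_\tau\rangle\langle\tilde\psi_\tau|$ and $|\phi_\tau\rangle\langle\phi_\tau|$ over the unrecorded noises. They satisfy

$$
\tilde E_0\|\varrho-\varrho'\|_1\le2\sqrt y,\qquad
\mathrm{tr}\varrho\,\Big\|\frac{\varrho}{\mathrm{tr}\varrho}-\frac{\varrho'}{\mathrm{tr}\varrho'}\Big\|_1\le2\|\varrho-\varrho'\|_1 .
$$

The factor $\mathrm{tr}\varrho$ is the physical density of the record. Tracing out the modes cannot increase these distances, and it removes the displacement. We arrive at our first main result.

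**Result 1.** *Suppose that the depths satisfy Eq. (11), and that the hierarchy (7) is driven by the measured record. For every stopping time $\tau\le T$ of that record,*

$$
E\big\|\rho_A(\tau)-\rho_A^P(\tau)\big\|_1\le\varepsilon:=12\sqrt M\,(1+\Lambda T)\,\mathrm e^{-\ell/2}.\tag{16}
$$

*The record distribution generated by the hierarchy itself is within $\varepsilon/4$ of the true one in total variation.*

Take $\tau$ to be the first time the error reaches $\sqrt\varepsilon$, capped at $T$. It follows that, with probability at least $1-\sqrt\varepsilon$, the error stays below $\sqrt\varepsilon$ on the entire interval $[0,T]$.

As an example, consider heterodyne detection, where $C=\sqrt{2\kappa\eta}\,\mathbb 1$. Choose $R=\mathbb 1$ and $K=\Gamma C^{-1}$. Then $\beta\le F/\Gamma$ and $\sigma^2\le1+\Gamma/(4\kappa\eta)$. With $\Gamma^3=4F^2\kappa\eta/\ell$, condition (11) holds at any detuning if

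$$
k\ge1+3\left(\frac{g\|L\|\,\ell}{\kappa\eta}\right)^{2/3}+4\ell .\tag{17}
$$

By comparison, the mode can hold of order $(g\|L\|/\kappa)^2$ photons.

## V. Optimal Depth for Multiple Cavity Modes

We now fix $M$, the decay rates, the detunings and the detectors, and let a common bound $F\ge F_j$ become large. Rates are measured in fixed units. Implied constants depend on the fixed parameters, but never on the atoms.

For homodyne detection with $\sin\theta\ne0$, define

$$
\omega=\kappa+\Delta\cot\theta .
$$

For Hermitian $L$, the transfer function from force to signal has its zero at $-\omega$. We will show that each mode carries the exponent $\gamma_j$ in the following table.

| Case | Detection | Coupling | $\gamma_j$ |
|---|---|---|---|
| 1 | heterodyne | general | $2/3$ |
| 2 | heterodyne | Hermitian | $1/3$ |
| 3 | homodyne | general | $4/3$ |
| 4 | homodyne, $\sin\theta\neq0$, $\omega>0$ | Hermitian | $1/3$ |
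| 5 | homodyne, $\sin\theta\neq0$, $\omega\le0$ | Hermitian | $4/3$ |
| 6 | homodyne, $\sin\theta=0$, $\Delta\neq0$ | Hermitian | $4/5$ |
| 7 | homodyne with $\sin\theta=0$, or none | Hermitian, $\Delta=0$ | $1$ |
| 8 | none | general, or Hermitian with $\Delta\ne0$ | $2$ |

We write $\gamma=\sum_j\gamma_j$, and denote the phase-space unit vectors by $e_x,e_p$.

### A. Observers that reach these exponents

For a given gain, define the norm

$$
w(\lambda)=F\int_0^\infty|\lambda_s|_*\,ds+\Big(|\lambda|^2+\int_0^\infty|K^T\lambda_s|^2ds\Big)^{1/2}.
$$

Take two fixed vectors $\lambda^1,\lambda^2$ with determinant $d>0$, and bounds $w(\lambda^i)\le w_i$. Let $R$ have the rows $\sqrt{w_1w_2/d}\;\lambda^i/w_i$. Then $\det R=1$, and $w(R^T\xi)\le\sqrt{2w_1w_2/d}$ for unit $\xi$. For $\ell\ge1$, condition (11) therefore holds with

$$
k=O(w_1w_2\,\ell).\tag{18}
$$

It remains to achieve $w_1w_2=O(F^{\gamma_j})$ in each case.

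*Cases 1 and 2.* Since $C$ is invertible, any $B$ is obtained from $K=(A-B)C^{-1}$. Let $\Gamma=F^{2/3}$. The choice $B=-\Gamma\mathbb 1$ gives $w=O(F/\Gamma+\sqrt\Gamma)=O(F^{1/3})$ in both directions.

For Hermitian $L$, take $B=\mathrm{diag}(-\kappa,-\Gamma)$ instead. We still have $w(e_p)=O(F^{1/3})$. But $|e_x|_*=0$ and $K^Te_x=O(1)$, so $w(e_x)=O(1)$.

*Cases 3, 4 and 5.* Write $C=c\,v_\theta^T$. For a vector $u$ not parallel to $v_\theta$, expand

$$
A^Tu=-\omega_uu+b\,v_\theta,\qquad A^Tv_\theta=-\omega'v_\theta+b'u .
$$

Suppose that $\omega_u>0$. Fix the gain by $c\,u\cdot K=b$ and $c\,v_\theta\cdot K=\Gamma-\omega'$, again with $\Gamma=F^{2/3}$. Then

$$
\mathrm e^{B^Ts}u=\mathrm e^{-\omega_us}u,\qquad
\mathrm e^{B^Ts}v_\theta=\mathrm e^{-\Gamma s}v_\theta+b'\,\frac{\mathrm e^{-\omega_us}-\mathrm e^{-\Gamma s}}{\Gamma-\omega_u}\,u .
$$

Hence $w(v_\theta)=O(F^{1/3})$ and $w(u)=O(1+F|u|_*)$.

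The choice $u=v_\theta^\perp$ has $\omega_u=\kappa$ and is always available. It gives cases 3 and 5. The choice $u=e_x$ has $\omega_u=\omega$ and, for Hermitian $L$, $|u|_*=0$. It gives case 4.

*Case 6.* The gain can change the first column of $B$ freely. We choose

$$
B=\begin{pmatrix}\kappa-2\Gamma&\Delta\\-(\Gamma-\kappa)^2/\Delta&-\kappa\end{pmatrix},
$$

so that $K_x=O(\Gamma)$ and $K_p=O(\Gamma^2)$. Since $(B+\Gamma)^2=0$, we have $\mathrm e^{Bs}=\mathrm e^{-\Gamma s}[1+s(B+\Gamma)]$. Integration gives

$$
w(e_x)=O(F\Gamma^{-2}+\Gamma^{1/2}),\qquad w(e_p)=O(F\Gamma^{-1}+\Gamma^{3/2}).
$$

For $\Gamma=F^{2/5}$ these are $O(F^{1/5})$ and $O(F^{3/5})$.

*Cases 7 and 8.* Take $K=0$. Then $w=O(F)$ in both directions, and in case 7 also $w(e_x)=O(1)$.

In every case $K$ and $R$ are polynomially bounded in $F$. By Eqs. (14) and (16), accuracy $\varepsilon$ therefore requires only $\ell=O(\ln[F(1+T)/\varepsilon])$.

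### B. Displacements hidden from the detector

For the converse, we look for displacements that the atoms can create without revealing them. Call a path $r(t)$ with $r(0)=0$ *hidden* if

$$
|f|\le F\quad\text{for } f=\dot r-Ar,\qquad\int|Cr|^2dt\le1 .
$$

For Hermitian coupling we also require $f_x=0$. Hidden paths form a convex symmetric set, and they can be delayed so as to end at a common time. It suffices to meet both inequalities up to constants, since we can then rescale.

*Cases 1, 2 and 4.* Apply a constant force $Fu$, with $|u|=1$, for a time $t_0=F^{-2/3}$. We call this a kick. Then $|r|\le Ft$ and $\int|Cr|^2dt=O(F^2t_0^3)=O(1)$. The endpoint is $F^{1/3}(u+o(1))$. A kick along $e_p$ is always allowed. For general coupling, every direction is allowed.

*Cases 3 and 7.* The path $r=Ft\,v_\theta^\perp$, $0\le t\le1$, produces no signal. In case 3 we combine it with a kick along $v_\theta$. In case 7 the path $r=Ft\,e_p$ produces no signal and has $f_x=0$.

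*Case 5.* Let $Z=v_\theta\cdot r$ be the measured quadrature. The condition $f_x=0$ reads

$$
\dot x=-\omega x+\frac{\Delta}{\sin\theta}\,Z ,
$$

and $\Delta\ne0$ because $\omega\le0$. We may prescribe $Z(t)$ freely, at the cost of a force $O(|\dot Z|+|Z|+|x|)$.

If $\omega<0$, let $Z$ be a triangular pulse of unit height and duration, and hold $Z=0$ afterwards. Then $|x|$ grows exponentially and reaches $F$ in a time $O(\ln F)$. If $\omega=0$, use a triangular pulse of height $1/F$ and duration $F^2$.

In both situations the endpoint lies along $v_\theta^\perp$ and has length of order $F$. A kick along $e_p$ supplies an independent direction, since $\sin\theta\neq0$.

*Cases 6 and 8.* For $\Delta\ne0$ and $0\le t\le t_0\le1$, take

$$
x=Ft_0^2\,(t/t_0)^n,\qquad p=(\dot x+\kappa x)/\Delta,\qquad n=2,3 .
$$

Both paths have $f_x=0$ and $|f|=O(F)$. Their endpoints span the area $F^2t_0^3/|\Delta|$.

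In case 6, $\int|Cr|^2dt=O(F^2t_0^5)$, so we can take $t_0=F^{-2/5}$ and obtain an area of order $F^{4/5}$. Without detection we take $t_0=1$. For general coupling without detection, the paths $Ft\,e_x$ and $Ft\,e_p$ work at any detuning.

In each case, the hidden endpoints thus contain a segment of length, or a parallelogram of area, at least $\mathrm{const}\cdot F^{\gamma_j}$. A maximal set of points in it at mutual distance at least 1 has at least $\mathrm{const}\cdot F^{\gamma_j}$ elements, because the unit discs around these points cover it. Taking products over the modes gives $N_b\ge\mathrm{const}\cdot F^\gamma$ multimode paths $r_z(t)$, which end at a common time $T=O(F^2)$.

We realize these paths with atomic levels $|z\rangle$, $z=1,\dots,N_b$, prepared in their uniform superposition. Set $H_A=0$, and let each $L_j(t)$ be diagonal, with eigenvalues that produce the forces of path $z$. In branch $z$ the field stays in the coherent state $|r_z\rangle$. The unnormalized cavity state is therefore

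$$
\varrho_C=\frac1{N_b}\sum_z\mathcal L_z|r_z\rangle\langle r_z|,\qquad
\mathcal L_z=\exp\Big(\int Cr_z\cdot dY-\tfrac12\int|Cr_z|^2dt\Big).
$$

Because the paths are hidden, $E_0\mathcal L_z^2=\exp\int|Cr_z|^2dt\le\mathrm e^M$.

The overlaps are $|\langle r_z|r_{z'}\rangle|=\mathrm e^{-|r_z-r_{z'}|^2/4}$. Since the endpoints are separated, the row sums of these overlaps are bounded by a constant. The same constant bounds the norm of the Gram matrix, which equals the norm of $\sum_z|r_z\rangle\langle r_z|$.

Let $\Pi$ be any cavity projector of rank $D$, chosen with full knowledge of the record. Using $0\le\langle r_z|\Pi|r_z\rangle\le1$ and the Cauchy–Schwarz inequality, we find

$$
\begin{aligned}
E\,\mathrm{tr}[\rho_C\Pi]&=\frac1{N_b}\sum_zE_0\big[\mathcal L_z\langle r_z|\Pi|r_z\rangle\big]\\
&\le\mathrm e^{M/2}\Big(\frac1{N_b}E_0\sum_z\langle r_z|\Pi|r_z\rangle\Big)^{1/2}\le\mathrm{const}\sqrt{D/F^\gamma}.
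\end{aligned}\tag{19}
$$

Together with Sec. V A, this proves our second main result.

**Result 2.** *For large $F$, the optimal dimension of the retained cavity space is $F^\gamma$ up to logarithms, in the following sense.*

*(a) For all atoms of the given coupling type, all $T$ and all $\varepsilon<1$, the hierarchy (7) reaches accuracy $\varepsilon$ with*

$$
k_j=O(F^{\gamma_j}\ell),\qquad D=O(F^\gamma\ell^M),\qquad\ell=O\big(\ln[F(1+T)/\varepsilon]\big).
$$

*(b) There are atoms of that type, and a time $T=O(F^2)$, for which every record-dependent cavity subspace of dimension $D$ carries mean weight at most $\mathrm{const}\sqrt{D/F^\gamma}$.*

At unit efficiency the joint state in (b) is pure, so $\rho_A$ and $\rho_C$ have the same nonzero spectrum. Every atomic state of rank at most $D$ then has a mean trace-norm error of at least $2-O(\sqrt{D/F^\gamma})$. This covers any method that represents the atoms as part of a pure state with a $D$-level auxiliary system.

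A subspace that does not depend on the record sees only the averaged state. It is therefore subject to the exponents without detection, whichever detector is present.

### C. Entanglement and examples

The same exponents govern the entropy $S$ on a trajectory. Equation (10) and Jensen's inequality give

$$
E\langle\hat n_j\rangle\le2\beta_j^2+4\sigma_j^2\ln2=O(F^{\gamma_j}).
$$

A mode with occupation $n$ has entropy at most $1+\ln(1+n)$. Subadditivity and concavity then give $E\,S[\rho_C]\le\gamma\ln F+O(1)$.

For the reverse inequality, let $s_D$ be the sum of the $D$ largest eigenvalues of $\rho_C$ in the example of Sec. V B. The $i$th largest eigenvalue is at most $1/i$, so

$$
S[\rho_C]\ge\sum_{D\le F^\gamma}(1-s_D)\ln(1+1/D).
$$

Inserting Eq. (19) bounds the mean from below by $\gamma\ln F-O(1)$. Hence

$$
\sup_{\text{atoms},\,t}E\,S[\rho_C(t)]=\gamma\ln F+O(1).\tag{20}
$$

For a pure initial state with all channels recorded, this is the atom–cavity entanglement, and it is also the entropy of the conditioned atoms.

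In the $N$-atom Dicke model, $L=J^x$ and $g=g_0/\sqrt N$, so $F=g_0\sqrt{N/2}$. The mode can hold of order $N$ photons. Up to a logarithm, depth $N^{2/5}$ suffices when $a+a^\dagger$ is measured at nonzero detuning. Depth $N^{1/6}$ suffices for heterodyne detection, or for homodyne detection at $\theta=\pi/2$. The last exponent is already attained with $H_A=0$, since equally spaced eigenvalues of $J^x$ realize the kicks.

The three-mode example of Ref. [2] belongs to case 6. At strong coupling it requires at most $D\sim F^{12/5}$ up to logarithms, against a worst case of $F^6$ for a fixed basis. Rotating the local oscillators by $\pi/2$ lowers this to $D\sim F$.

## VI. Feedback

Results 1 and 2(a) allow the atomic operators to depend on the past record. They therefore cover delayed and nonlinear feedback, including controllers that use $\rho_A^P$ itself. No stability assumption on the closed loop is needed.

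Instantaneous feedback, $H_{\rm fb}=\sum_\nu\Theta_\nu\dot Y_\nu$, involves white noise and needs one more step. Here the $\Theta_\nu$ are bounded Hermitian atomic operators, and $\nu$ runs over recorded cavity channels. Define the atomic unitary $U$ by

$$
dU=-\sum_\nu\big(i\Theta_\nu\,dY_\nu+\tfrac12\Theta_\nu^2dt\big)U,\qquad U(0)=1 .
$$

By rule (i) of Appendix A, $\psi=U\psi'$ obeys the standard feedback equation [1,19] when $\psi'$ obeys Eq. (2) with each atomic operator $O$ replaced by $U^\dagger OU$. These are admissible record-dependent operators with unchanged norms, so our bounds apply.

Since $U$ commutes with $P$, we can undo this transformation in Eq. (6). The feedback hierarchy is then Eq. (7) with

$$
\begin{aligned}
c_\nu^P&\to c_\nu^P-i\Theta_\nu,\\
H^P&\to H^P+\sum_\nu\Big[\tfrac12\big(\Theta_\nu c_\nu^P+c_\nu^{P\dagger}\Theta_\nu\big)+(C\mu)_\nu\Theta_\nu\Big].
\end{aligned}\tag{21}
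$$

The required depth is independent of the feedback strength.

The spin-squeezing setup of Ref. [2] has $L=iJ_z$ and $\Delta=\theta=0$. Absorbing the phase of $L$ into $a$ places it in case 4. For $N$ atoms, every feedback protocol on the spins is thus described at depth $O\big((gN/\kappa)^{1/3}\ell\big)$.

## VII. Conclusions and Outlook

We have constructed a conditioned hierarchy for the monitored multimode cavity that is completely positive at finite depth and has a guaranteed error under arbitrary feedback. Its depth is set by the phase-space region in which the atoms can hide the field from the detector. At strong coupling this region is parametrically smaller than the one the field explores. Its size also changes abruptly with the homodyne phase when a transmission zero becomes unstable.

The exponents describe the worst case over atoms, and particular models can need less. The lower bound concerns descriptions by a cavity subspace or a low-rank state. It does not constrain general non-positive closures, such as the moment cutoff of Ref. [2]. Our bound on $D$ also remains exponential in the number of strongly coupled modes. Photon counting, and networks in which light passes through several modes before detection, are natural next cases.

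## Appendix A: Change of Frame

Two rules follow by applying Itô's product formula to Eq. (2). The first is that of Markovian feedback [19].

(i) Let $V$ be unitary, with Hermitian $H'$ and $\Theta_\nu$, and

$$
dV=\Big(-iH'dt-\tfrac12\sum_\nu\Theta_\nu^2dt-i\sum_\nu\Theta_\nu dY_\nu\Big)V .
$$

Write $\hat O=VOV^\dagger$. Then $V\psi$ obeys Eq. (2) with channels $\hat c_\nu-i\Theta_\nu$ and Hamiltonian

$$
\hat H+H'+\tfrac12\sum_\nu\big(\Theta_\nu\hat c_\nu+\hat c_\nu^\dagger\Theta_\nu\big).
$$

(ii) Suppose that the channels have the form $c_\nu+\chi_\nu$, with scalars $\chi_\nu$. Write the solution as $\zeta\tilde\psi$, where

$$
d\zeta=\zeta\sum_\nu\big(\chi_\nu dY_\nu-\tfrac12|\chi_\nu|^2dt\big),\qquad\zeta(0)=1 .
$$

Then $\tilde\psi$ obeys Eq. (2) with channels $c_\nu$, noises $dI_\nu=dY_\nu-2\,\mathrm{Re}\chi_\nu\,dt$, and Hamiltonian

$$
H+\tfrac i2\sum_\nu\big(\chi_\nu^*c_\nu-\chi_\nu c_\nu^\dagger\big).
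$$

We apply (i) with $\Theta_\nu=-\Phi(K_\nu)$ and $H'=-\Phi(B\mu)$. Up to a phase, $V=\mathrm e^{i\Phi(\mu)}$, so $\hat r=r+\mu$. The channels become $\tilde c_\nu+\chi_\nu$, with $\chi_\nu=\sqrt{2\kappa\eta_\nu}\,\mathrm e^{-i\theta_\nu}\alpha$. We then apply (ii).

Scalar terms in the Hamiltonian only contribute a phase. Besides the terms in Eq. (5), the remaining ones are as follows.

- The displaced detuning gives $\Delta\,\mu\cdot r$.
- Rule (ii) gives $\tfrac i2\sum_\nu(\chi_\nu^*c_\nu-\chi_\nu c_\nu^\dagger)=-\kappa\Phi(\mu)$.
- Each rule gives one copy of $\sum_\nu\Theta_\nu\mathrm{Re}\chi_\nu$. Together they equal $-\Phi(KC\mu)$.

The first two contributions add up to $\Phi(A\mu)$. The total is therefore $\Phi(B\mu)$, which cancels $H'$. This proves Eq. (5).

Since $\mu$ is a linear functional of $Y$, the process $|\zeta|^2$ is a Girsanov density under which the $I_\nu$ are independent Wiener processes. It defines $\tilde E_0$, and the physical density relative to this measure is $\|\tilde\psi\|^2$. The recorded components of $I$ and $Y$ determine each other causally.

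## Appendix B: Regularity of the Exact Solution

We use a standard Galerkin construction [8,20]. Let $\hat N=\sum_ja_j^\dagger a_j$. Let $\psi^{(n)}$ solve Eq. (2) with $H$ and $c_\nu$ compressed to $\hat N\le n$.

For $z>1$, put $\varphi=z^{\hat N/2}\psi^{(n)}$. Using $[a_j,z^{\hat N}]=(z-1)z^{\hat N}a_j$, the drift of $\|\varphi\|^2$ is at most

$$
\sum_j\Big[\sqrt2F_j\frac{z-1}{\sqrt z}\|a_j\varphi\|\,\|\varphi\|-2\kappa_j\frac{z-1}{z}\|a_j\varphi\|^2\Big]\le(z-1)\sum_j\frac{F_j^2}{4\kappa_j}\,\|\varphi\|^2 .
$$

All exponential moments of $\hat N$ are thus bounded on $[0,T]$, uniformly in $n$.

The estimate (15) applies equally to two such finite-dimensional solutions. The boundary weight $\delta$ decays faster than any exponential in $n$, while $\Lambda=O(n)$. The sequence is therefore Cauchy in mean square. The inequality $\|z^{\hat N/2}\vartheta\|^2\le\|\vartheta\|\,\|z^{\hat N}\vartheta\|$ extends this convergence to every weighted norm.

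The limit solves Eq. (2) in each weighted space, and $\|\psi\|^2$ is a martingale because it is an $L^1$ limit of martingales. The solution is unique in this class, since the squared norm of a difference of two solutions is a nonnegative local martingale starting at zero. Polynomials in $r$, displacements and the operators $\mathrm e^{\lambda\cdot r}$ act continuously on the intersection of the weighted spaces. This justifies the uses of Itô's formula above.
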